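# Optimal Uniform Inference for Large Cointegrated Vector Autoregressive Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, how accurately one coefficient of a $d$-dimensional vector autoregression can be estimated from $n$ observations when the persistence is unknown. Over autoregressive matrices within distance $\lambda\ge d/n$ of the identity, the shortest uniformly valid confidence intervals have length $\sqrt{\lambda/n}+d/n$. Uniform root-$n$ inference is therefore impossible once $d$ exceeds $\sqrt n$, even for Gaussian processes with two real roots. For stationary Gaussian processes the obstruction appears when the persistence reaches $n/d$ periods, and not before. Adding one distant lag to the least squares regression attains the optimal rate for all $\lambda$ at once. Below the critical dimension, its Wald statistics are asymptotically $\chi^2$, uniformly over all processes of polynomial growth.

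## 1. Introduction

Many multivariate time series behave like random walks in some directions and like stationary processes in others. The data seldom reveal whether a root is equal to one or merely close to it, and methods that rely on this distinction can fail badly [6]. One therefore wants confidence intervals whose coverage holds uniformly over the roots. In applications the target is usually a single coefficient in a system with many variables. Two questions arise. Can such an interval have the correct level and retain the fast rates associated with unit roots? And how many variables can the system contain?

For scalar processes, uniform inference is well developed [18, 19]. Holberg and Ditlevsen [12] extended the theory to cointegrated vector autoregressions of fixed dimension. They obtain uniformly valid regions for the whole autoregressive matrix, but in their simulations the projected intervals for one coefficient are very conservative and widen quickly with the dimension. Lag augmentation [4, 24] is uniformly valid [8, 12, 21], but it estimates the coefficients at the rate $n^{-1/2}$ even at a unit root. Instrumental variable and variable addition methods [3, 15] are faster, under restrictions on the form of the persistence.

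Results for growing dimension mostly assume sparsity [7, 11] or errors independent of the regressors [16]. Mikusheva and Sølvsten [20] show that, with $d$ predetermined regressors, least squares can have a bias of order $d/n$. They remove it when the feedback lasts finitely many periods. Lower bounds for one coefficient are known for adaptive designs constructed for the purpose [13, 17]. They do not apply to a linear, time-invariant process, where one might hope that a better bias correction exists.

The main contributions are as follows. First, we show that no such correction exists uniformly over the roots. Up to logarithms, every estimator of a single coefficient has an error of order $d/n$ for some Gaussian VAR(1) process with real roots near one. The proof reverses time in a triangular system. This makes the coefficient depend on a product of signs along a hidden chain, which the data cannot recover. We control the chain with the information-percolation method of [2, 22]. Related impossibility results for independent data with more variables than observations appear in [14, 26].

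Second, we attain this bound by regressing $X_t$ on $X_{t-1}$ and $X_{t-1-m}$. The case $m=1$ is ordinary lag augmentation. For one near-integrated predictor, a large $m$ is essentially variable addition by long differences [3]. We prove that the usual Wald statistics are uniformly valid whenever $md^2\log^2n=o(n)$, whatever the arguments and Jordan structure of the roots. Taking $m$ nearly as large as this allows gives intervals of asymptotically exact level and nearly optimal length.

Third, we identify persistence as the cause of the obstruction. For stationary Gaussian processes with persistence somewhat below $n/d$, the rate $n^{-1/2}$ is attainable even when $d$ is almost of order $n$.

Section 2 introduces the model. Section 3 states the optimal rates and derives the lower bound. Section 4 treats inference, and Section 5 concludes. The Appendix contains the remaining proofs.

## 2. Preliminaries

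*Notation:* We write $|x|$ for the Euclidean norm, $\|A\|$ and $\|A\|_F$ for the spectral and Frobenius norms, and $\preceq$ for the positive semidefinite order. The coordinate vectors are $e_i$. Throughout, $n\ge3$, $2\le d\le n$ and
$$L=d\log n .$$
We fix $\kappa\ge3$ and $\alpha\in(0,1/2)$. Unless stated otherwise, the positive constants $c,C$ depend only on $\kappa$ and $\alpha$, and may change from line to line.

### 2.1. Model

We observe $X_0,\dots,X_n\in\mathbb R^d$, adapted to a filtration $(\mathcal F_t)$.

**Assumption M.** For $1\le t\le n$:

- **M.1.** $X_t=\Gamma X_{t-1}+\epsilon_t$.
- **M.2.** $\mathbb E(\epsilon_t\mid\mathcal F_{t-1})=0$ and $\mathbb E(\epsilon_t\epsilon_t^T\mid\mathcal F_{t-1})=\Sigma$.
- **M.3.** $\mathbb E(e^{x^T\epsilon_t}\mid\mathcal F_{t-1})\le e^{\kappa x^T\Sigma x/2}$ for all $x\in\mathbb R^d$.

**Assumption U.**

- **U.1.** $\kappa^{-1}I\preceq\Sigma\preceq\kappa I$.
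- **U.2.** $\|\Gamma^t\|\le n^\kappa$ for $t\le n$, and $\mathbb E|X_0|^2\le n^\kappa$.

Both $\Gamma$ and $\Sigma$ are unknown. Let $\Theta$ be the class of laws satisfying M and U, and let $\Theta(\lambda)$ be the subclass with $\|\Gamma-I\|\le\lambda$. For a stationary process, $P$ denotes the covariance matrix of $X_t$.

**Remark 2.1.** For fixed $d$, suitable $\kappa$ and large $n$, U.2 admits every $\Gamma$ in a bounded set with spectral radius at most $1+C/n$. This includes seasonal roots and higher orders of integration, which [12] excludes. On the other hand, M.3 is stronger than the moment condition in [12].

### 2.2. Length of confidence intervals

**Definition 2.1 (Minimax length).** For a class $\mathcal C$ of laws, $\ell(\mathcal C)$ is the infimum of all $\ell$ for which some estimator $T$, possibly randomized, satisfies
$$\sup_{\mathcal C}\mathbb P(|T-\Gamma_{12}|>\ell)\le\alpha .$$

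For such an estimator, $T\pm\ell$ is a uniformly valid confidence interval. Conversely, suppose that under every law in $\mathcal C$, with probability at least $1-\alpha$, a random interval covers $\Gamma_{12}$ and has length at most $2\ell$. Then its midpoint is such an estimator. Lower bounds on $\ell(\mathcal C)$ therefore apply to intervals of random length as well.

## 3. Optimal Rates

**Theorem 3.1 (Minimax length).** *There are $c,C>0$ such that, whenever $L\le cn$ and $d/n\le\lambda\le1$,*
$$c\left(\sqrt{\frac\lambda n}+\frac{d}{n\log^7d}\right)\le\ell(\Theta(\lambda))\le C\left(\sqrt{\frac\lambda n}+\frac{d\log n}{n}\right).\tag{1}$$
*The bounds with $\lambda=1$ also hold for $\ell(\Theta)$. One estimator, not depending on $\lambda$, attains all the upper bounds.*

The essential part is the second term of the lower bound. It already holds on small and well-behaved classes.

**Theorem 3.2 (Lower bound).**

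*(a) Let $\mathcal G_1$ consist of the stationary Gaussian laws in $\Theta(d/n)$ for which $\Gamma$ is diagonalizable with two distinct eigenvalues, both in $(0,1)$. For $C\le d\le n$,*
$$\ell(\mathcal G_1)\ge \frac{c\,d}{n\log^7d}.$$

*(b) Let $\mathcal G_2$ consist of the Gaussian laws in $\Theta(d/n)$ with $X_0=0$ and $\Gamma=FDF^{-1}$, where $D$ is diagonal with entries in $(0,1)$ and $\|F\|,\|F^{-1}\|\le9$. For every $\eta\in(0,1)$ there are $c_\eta,C_\eta>0$ such that $\ell(\mathcal G_2)\ge c_\eta d^{1-\eta}/n$ for $C_\eta\le d\le n$.*

The class $\mathcal G_2$ satisfies the conditions of [12] on the initial value, the covariance matrix, the roots and the eigenvectors, with constants that do not depend on $d$.

To measure persistence, let $\mathcal S(\delta)$ be the class of centred stationary Gaussian VAR(1) laws satisfying U.1 and $P\preceq\Sigma/\delta$. For a scalar process with root $\rho$, the last condition reads $1-\rho^2\ge\delta$.

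**Theorem 3.3 (Critical persistence).** *There are $c,C>0$ such that, for $0<\delta\le1$:*

*(a) if $n\delta\ge Cd\log^3n$, then $\ell(\mathcal S(\delta))\le Cn^{-1/2}$;*

*(b) if $n\delta\le cd/\log^{10}d$ and $C\le d\le n$, then $\ell(\mathcal S(\delta))\ge cd/(n\log^7d)$.*

When $d$ is well above $\sqrt n$, the optimal error thus jumps from $n^{-1/2}$ to about $d/n$ as $\delta$ falls past $d/n$.

We prove Theorem 3.2 in three steps, whose details are in Appendix A. Theorem 3.1 is completed in Section 4.1, and Theorem 3.3 is proved in Appendix C.

### 3.1. Time reversal

For small $h>0$ put $r=1-h$, $\rho=1-2h$ and $\beta=1-r\rho$. Given $p\ge2$ and $B\in\mathbb R^{(d-p)\times p}$, consider the stationary solution of
$$a_t=ra_{t-1}+\nu^a_t,\qquad b_t=\rho b_{t-1}+\beta Ba_{t-1}+\nu_t^b,\qquad t\in\mathbb Z,\tag{2}$$
where $a_t\in\mathbb R^p$, $b_t\in\mathbb R^{d-p}$, and all noise coordinates are independent standard normal. Let $\mathbb P_B$ be the law of the reversed process
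$$X_t=(a_{n-t}^T,b_{n-t}^T)^T,\qquad 0\le t\le n .$$

In (2), $a$ is strictly exogenous and $B$ enters linearly. After reversal, $b$ is a noisy discounted sum of future values of $a$, that is, a vector of leading indicators. Controlling for $b$ links the otherwise independent coordinates of $a$.

**Lemma 3.1.** *Suppose that $\|B\|\le2R$ and $h(1+3R)\le1/8$. Under $\mathbb P_B$, $X$ is a stationary Gaussian VAR(1) process with*
$$\Gamma_{12}=r(1-\rho^2)\big[(I+B^TB)^{-1}\big]_{12}.\tag{3}$$
*Moreover, $I/3\preceq\Sigma\preceq2I$ and $\|P\|\le(1+2R)^4/h$. Finally, $\Gamma=FDF^{-1}$, where $D=\operatorname{diag}(rI_p,\rho I_{d-p})$ and*
$$\|F\|,\|F^{-1}\|\le3(1+2R),\qquad\|F-I\|_F\le7\|B\|_F .$$

### 3.2. Reduction to a Gaussian matrix model

The sample carries no more information about $B$ than about $nh$ independent noisy observations of each entry.

**Lemma 3.2.** *Let $h\le1/8$, $N=nh\ge p$ and $\tau=225N$. Let $\hat B$ have independent entries $\hat B_{ik}\sim\mathcal N(B_{ik},1/\tau)$. There is a randomized map, not depending on $B$, that turns $\hat B$ into a sample whose law is within total variation distance $e^{-N}$ of $\mathbb P_B$.*

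### 3.3. A hidden chain

Choose $R>0$ and integers $K,M\ge2$ with $KM\le d/2$. Put
$$N=KM,\qquad h=N/n,\qquad p=2+(K-1)M\le N,\qquad M'=\lfloor d/(2K)\rfloor .$$
Partition the columns of $B$ into $A_0=\{1\}$, blocks $A_1,\dots,A_{K-1}$ of size $M$, and $A_K=\{2\}$. Choose disjoint blocks of rows $A'_1,\dots,A'_K$ of size $M'$.

Give every row and column an independent uniform sign. Let $v_j$ be the unit vector supported on $A_j$ whose entries are these signs divided by $|A_j|^{1/2}$. Define $u_j$ on $A_j'$ in the same way, and set
$$B=R\sum_{j=1}^Ku_j(v_{j-1}-v_j)^T.\tag{4}$$
Let $s$ be the product of the signs of columns 1 and 2.

**Lemma 3.3.** *The matrix (4) satisfies $\|B\|\le2R$, $\|B\|_F^2=2KR^2$ and $[(I+B^TB)^{-1}]_{12}=sg$, where $g$ is nonrandom and*
$$\frac{(1+K/R^2)^{-K}}{K+1}\le g\le\frac1{K+1}.\tag{5}$$
*If $\gamma:=10^6K^3MR^4/d\le1/2$, then $\mathbb E\big[\mathbb E(s\mid\hat B)^2\big]\le M\gamma^K$.*

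For $R=K$, the effect of $s$ on the coefficient decays only like $1/K$ along the chain. The information about $s$ decays geometrically.

*Proof of Theorem 3.2.* Draw $B$ from (4), and then $X$ from $\mathbb P_B$. By (3), $\Gamma_{12}$ has sign $s$ and a nonrandom modulus of at least $2hg$. By Lemmas 3.2 and 3.3, every guess $\hat s$ based on $X$ satisfies
$$\mathbb P(\hat s=s)\le\tfrac12+\tfrac12(M\gamma^K)^{1/2}+e^{-N}.\tag{6}$$
An estimator whose error is below $2hg$ has the correct sign. Hence, if the right side of (6) is less than $1-\alpha$, any class containing all these laws has minimax length at least $2hg$.

For (a), take $K=R=\lceil\log d\rceil$ and $M=\lfloor10^{-7}d/K^7\rfloor$. For large $d$ the conditions of the lemmas hold, with $\gamma\le1/10$ and $M\gamma^K\le1/d$. By Lemma 3.1,
$$\|\Gamma-I\|\le18h(1+2R)^2\le d/n,\qquad\|\Gamma^t\|\le81K^2,\qquad\mathbb E|X_0|^2\le d\|P\|\le n^2 .$$
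So the laws belong to $\mathcal G_1$. Since $h\ge cd/(nK^6)$ and $g\ge1/(e(K+1))$, (a) follows.

For (b), take $K=\lceil2/\eta\rceil$, $M=\lfloor d^{1-\eta}\rfloor$ and a constant $R\le1$ to be chosen. Then $M\gamma^K\to0$ as $d\to\infty$, and $2hg\ge c_\eta d^{1-\eta}/n$. Also $\|F\|,\|F^{-1}\|\le9$, and $\|\Gamma-I\|\le d/n$ for large $d$.

It remains to change the initial condition. The process $\tilde X_t=X_t-D^tX_0$ can be computed without knowing $B$. It starts at zero and satisfies
$$\tilde X_t=\Gamma\tilde X_{t-1}+(\Gamma-D)D^{t-1}X_0+\epsilon_t .$$
We have $\Gamma-D=[(F-I)(D-I)-(D-I)(F-I)]F^{-1}$, so $\|\Gamma-D\|_F\le ChR\sqrt K$. By convexity, the Kullback–Leibler divergence of the law of $\tilde X$ from the VAR law with parameters $(\Gamma,\Sigma)$ and zero start is at most
$$\frac12\sum_{t\ge1}\mathbb E\big|\Sigma^{-1/2}(\Gamma-D)D^{t-1}X_0\big|^2\le\frac{C\|\Gamma-D\|_F^2\|P\|}{h}\le CKR^2 .$$
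By Pinsker's inequality, (6) holds for the laws with zero start after adding $CR\sqrt K$ to its right side. Choose $R$ so that this term is at most $(1/2-\alpha)/2$. ∎

**Remark 3.1 (Granger causality).** The same bound holds for testing $\Gamma_{12}=0$. Use the construction in (a) in dimension $d-2$, where $\Gamma_{12}=\pm\Delta$ and $\Delta\le2h$. Append two independent stationary AR(1) coordinates with unit error variance and roots $r$ and $r-\Delta$. The vectors
$$u=(e_1+e_{d-1}+e_d)/\sqrt3,\qquad v=(e_2+e_{d-1}-e_d)/\sqrt3$$
are orthonormal, and $u^T\Gamma v=(1+s)\Delta/3$. Rotate so that $u,v$ become the first two coordinate vectors. By (6), any test with level $\alpha$ over $\Theta(d/n)$ has power at most $\alpha+o(1)$, as $d\to\infty$, against some alternative with $\Gamma_{12}\ge cd/(n\log^7d)$.

## 4. Uniform Inference

For $1\le m\le n/2$, put $n_m=n-m$ and regress $X_t$ on $X_{t-1}$ and $X_{t-1-m}$ over $t=m+1,\dots,n$. Let $\hat\Gamma_m$ be the coefficient of $X_{t-1}$. Let $\hat\Sigma$ be the average outer product of the residuals. Let $S$ be the sum of outer products of the residuals from regressing $X_{t-1}$ on $X_{t-1-m}$.

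The method rests on the decomposition
$$X_{t-1}=\Gamma^mX_{t-1-m}+w_t,\qquad w_t=\sum_{j=0}^{m-1}\Gamma^j\epsilon_{t-1-j}.\tag{7}$$
The added lag removes the first term. The forecast error $w_t$ involves only $m$ innovations, whatever the roots are, and has covariance matrix
$$G_m=\sum_{j=0}^{m-1}\Gamma^j\Sigma(\Gamma^j)^T .$$
For nonzero $u,v\in\mathbb R^d$, define
$$\sigma_m^2=\frac{(u^T\Sigma u)(v^TG_m^{-1}v)}{n_m},\qquad\xi=\frac1{n_m\sigma_m}\sum_{t=m+1}^n(u^T\epsilon_t)(v^TG_m^{-1}w_t).$$
By M.2, $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$.

**Lemma 4.1.** *There are $c_0,C>0$ such that, if $mL\le c_0n$, the following bounds hold with probability at least $1-C/n$, for each law in $\Theta$ and each pair $u,v$:*
$$\left|\frac{u^T(\hat\Gamma_m-\Gamma)v}{\sigma_m}-\xi\right|\le CL\sqrt{\frac mn},\tag{8}$$
$$\left\|\frac{G_m^{-1/2}SG_m^{-1/2}}{n_m}-I\right\|+\left|\frac{u^T\hat\Sigma u}{u^T\Sigma u}-1\right|\le C\sqrt{\frac{mL}n}.\tag{9}$$

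For $U\in\mathbb R^{d\times q_1}$ and $V\in\mathbb R^{d\times q_2}$ of full column rank, the usual Wald statistic for $U^T\Gamma V$ is
$$\mathcal W=\big\|(U^T\hat\Sigma U)^{-1/2}\,U^T(\hat\Gamma_m-\Gamma)V\,(V^TS^{-1}V)^{-1/2}\big\|_F^2 .$$

**Theorem 4.1 (Uniform validity).** *Fix $q_1,q_2$. Let $d$ and $m$ depend on $n$, with $md^2\log^2n=o(n)$. Then*
$$\sup_\Theta\,\sup_{U,V}\,\sup_x\big|\mathbb P(\mathcal W\le x)-\mathbb P(\chi^2_{q_1q_2}\le x)\big|\to0 .$$
*In particular, the coverage of the interval*
$$(\hat\Gamma_m)_{ij}\pm z_{1-\alpha/2}\big(\hat\Sigma_{ii}(S^{-1})_{jj}\big)^{1/2}\tag{10}$$
*tends to $1-\alpha$ uniformly over $\Theta$. Here $z_{1-\alpha/2}$ is the standard normal quantile.*

Proofs are in Appendix B. By Theorem 3.2, the restriction on $d$ cannot be relaxed by more than a logarithmic factor for any valid interval of length $O_p(n^{-1/2})$.

### 4.1. Length of the intervals

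By (9), the reported standard error is $\sigma_m(1+o_p(1))$ under the conditions of Theorem 4.1.

**Lemma 4.2.** *Assume M and U.*

*(a) Let $0\le\lambda\le1$. If $v$ lies in a $\Gamma$-invariant subspace on which $|\Gamma x|\ge(1-\lambda)|x|$, then*
$$\sigma_m\le C|u||v|\sqrt{(\lambda+1/m)/n}.$$
*With $\lambda=1$, this applies to every $\Gamma$ and $v$.*

*(b) Fix $d$, $\Sigma$ and $\Gamma$ with spectral radius below one. If $m\to\infty$ and $m/n\to0$, then $n\sigma_m^2$ tends to $(u^T\Sigma u)(v^TP^{-1}v)$, the asymptotic variance of least squares.*

*(c) Fix $d$, and let $m\ge d$ and $X_0=0$. Put $\sigma_{LS}^2=(u^T\Sigma u)\,v^T(\sum_{t=1}^nX_{t-1}X_{t-1}^T)^{-1}v$. Uniformly over all $\Gamma$ with spectral radius at most one,*
$$\sigma_m/\sigma_{LS}=O_p\big((n/m)^{d-1/2}\big).$$

Suppose that $L^2\log n\le n$, and take $m=\lfloor n/(L^2\log n)\rfloor$. The interval (10) then has asymptotically exact level over $\Theta$. On every $\Theta(\lambda)$ its length is
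$$O_p\big(\sqrt{\lambda/n}+d\log^{3/2}(n)/n\big),$$
which matches (1) up to logarithms. For fixed $d$, it loses nothing to least squares at a stationary parameter. In the setting of (c), it loses at most a power of $\log n$.

*Proof of Theorem 3.1.* Take $m=\max(1,\lfloor n/L^2\rfloor)$. If $c$ is small, then $L\le cn$ forces $n$ to be large, and $mL\le c_0n$. Combine (8), Chebyshev's inequality for $\xi$ and Lemma 4.2(a). With probability at least $1-\alpha$,
$$|(\hat\Gamma_m-\Gamma)_{12}|\le C\sqrt{\frac{\lambda+1/m}{n}}\left(1+L\sqrt{\frac mn}\right).$$
If $L^2\le n$, then $n/(2L^2)\le m\le n/L^2$, and the bound is at most $C(\sqrt{\lambda/n}+L/n)$. If $L^2>n$, then $m=1$ and the bound is at most $CL/n$. With $\lambda=1$, the argument applies to all of $\Theta$.

For the first term of the lower bound, take $X_0=0$, standard normal errors and
$$\Gamma_\pm=(1-\lambda/2)I\pm c_1\sqrt{\lambda/n}\,e_1e_2^T,\qquad c_1\le1/2 .$$
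Since $n\lambda\ge1$, both matrices are contractions and both laws lie in $\Theta(\lambda)$. Since $\mathbb EX_{t,2}^2\le2/\lambda$, their Kullback–Leibler divergence is at most $4c_1^2$. For small $c_1$, Pinsker's inequality gives $\ell(\Theta(\lambda))\ge c_1\sqrt{\lambda/n}$.

For large $d$, the second term follows from Theorem 3.2(a). For bounded $d$, it is at most a constant times the first. ∎

### 4.2. Predictive regression and cointegration

In a predictive regression, the first coordinate is the outcome and the others are predictors. Taking $U=e_1$ in Theorem 4.1 gives a test for any fixed number of predictors, with the others as controls. No Bonferroni correction or simulated critical value is needed.

Without exact unit roots, the cointegrating space can be defined as the orthogonal complement of the invariant subspace belonging to the dominant roots [5]. Let $d$ be fixed, let $U$ span a hypothesized cointegrating space, and let $V$ span its orthogonal complement. The hypothesis implies $U^T\Gamma V=0$, so Theorem 4.1 gives a $\chi^2$ test that is uniformly valid over the roots. If the hypothesis holds and $\Gamma$ acts on the dominant subspace as $I+O(1/n)$, Lemma 4.2(a) shows that the standard errors are of order $1/n$ up to logarithms.

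## 5. Conclusion

Up to logarithms, uniform inference on one coefficient of a vector autoregression has the rate $\sqrt{\lambda/n}+d/n$. The second term cannot be removed by any bias correction, and it is caused by roots at distance about $d/n$ from unity. A regression with one distant lag attains the rate and permits standard critical values.

The exact power of the logarithm remains open. The constants in the lower bound are large, so that bound is an asymptotic statement. We have not treated deterministic terms or conditional heteroskedasticity, and we have not studied the choice of $m$ in finite samples.

## Appendix A. Proofs for the Lower Bound

### A.1. Proof of Lemma 3.1

Put $z_t=b_t-rBa_t$. Since $\beta=1-r\rho$,
$$z_t=\rho z_{t-1}+(1-r^2)Ba_{t-1}+\nu_t^b-rB\nu_t^a .$$
Using $\operatorname{Var}a_t=I/(1-r^2)$, we get $\operatorname{Cov}(z_t,a_t)=r\rho\operatorname{Cov}(z_{t-1},a_{t-1})$. By stationarity, this covariance is zero. It follows that
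$$\operatorname{Var}z_t=\frac{I+BB^T}{1-\rho^2},\qquad\operatorname{Cov}(a_{t-1},z_t)=B^T,$$
$$\operatorname{Cov}(z_{t-1},a_t)=0,\qquad\operatorname{Cov}(z_{t-1},z_t)=\rho\operatorname{Var}z_t .$$
With $A=B^T(I+BB^T)^{-1}$, the backward regressions are therefore
$$\mathbb E(a_{t-1}\mid a_t,z_t)=ra_t+(1-\rho^2)Az_t,\qquad\mathbb E(z_{t-1}\mid a_t,z_t)=\rho z_t .$$

The reversal of a stationary Gaussian Markov chain is again such a chain. So $X$ is a VAR(1) process with independent Gaussian errors and
$$\Gamma=T_1\begin{pmatrix}rI&(1-\rho^2)A\\0&\rho I\end{pmatrix}T_1^{-1},\qquad T_1=\begin{pmatrix}I&0\\rB&I\end{pmatrix}.$$
The upper left block of $\Gamma$ is $rI-r(1-\rho^2)AB$, and $AB=I-(I+B^TB)^{-1}$. This proves (3).

Since $1-\rho^2=4rh$, the middle matrix equals $T_2DT_2^{-1}$, where
$$T_2=\begin{pmatrix}I&-4rA\\0&I\end{pmatrix}.$$
Take $F=T_1T_2$. The bounds on $F$ follow from $\|A\|\le1/2$, $\|A\|_F\le\|B\|_F$ and $F-I=(T_1-I)T_2+(T_2-I)$. The bound on $P$ follows from
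$$P=T_1\operatorname{diag}(\operatorname{Var}a_t,\operatorname{Var}z_t)T_1^T .$$

Let $\Phi$ be the coefficient matrix of (2). Then $\Sigma$ is the conditional covariance matrix of one state of (2) given the next, so $\Sigma^{-1}=P^{-1}+\Phi^T\Phi$. We have $P\succeq I$ and, since $\beta\le3h$, $\|\Phi-I\|\le2h(1+3R)\le1/4$. Hence $\frac9{16}I\preceq\Sigma^{-1}\preceq\frac{41}{16}I$. ∎

### A.2. Proof of Lemma 3.2

The law of the path $(a_t)_{t\le n}$ does not depend on $B$. Define
$$y_0=\sqrt{1-\rho^2}\,b_0,\qquad x_0=\beta\sqrt{1-\rho^2}\sum_{k\ge0}\rho^ka_{-1-k},$$
and, for $1\le t\le n$, put $y_t=b_t-\rho b_{t-1}$ and $x_t=\beta a_{t-1}$. Let $Y$ and $\Xi$ be the matrices with columns $y_t$ and $x_t$. Given the path of $a$, the entries of $Y-B\Xi$ are independent standard normal. The sample $X$ is a function of $Y$ and that path.

To simulate it from $\hat B$, draw the path of $a$ independently. If $\|\Xi\|^2\le\tau$, let $Y$ be $\hat B\Xi$ plus a matrix with independent $\mathcal N(0,I-\Xi^T\Xi/\tau)$ rows. This gives the correct conditional law. Otherwise return an arbitrary value.

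It remains to bound $\mathbb P(\|\Xi\|^2>\tau)$. The $p$ rows of $\Xi$ are independent $\mathcal N(0,Q)$ for some $Q$. A coordinate of $a_t$ has variance at most $1/h$, and $\beta\le3h$. So a coordinate of $x_0$ has variance at most $9$, and a coordinate of $x_t$, $t\ge1$, has variance at most $9h$.

The covariance matrix of one coordinate of $(x_1,\dots,x_n)$ has norm at most $\beta^2\sup_\omega|1-re^{i\omega}|^{-2}\le9$. Thus $\|Q\|\le18$ and $\operatorname{tr}Q\le9(N+1)\le18N$. By Gordon's inequality and Gaussian concentration [9, Propositions 10.1 and 10.3],
$$\mathbb P\Big(\|\Xi\|>\sqrt{\operatorname{tr}Q}+\sqrt{p\|Q\|}+x\sqrt{\|Q\|}\Big)\le e^{-x^2/2}.$$
For $x=\sqrt{2N}$, the threshold is below $15\sqrt N=\sqrt\tau$. ∎

### A.3. Information percolation

The next lemma is a special case of the bound in [2]; see also [22]. We include its short proof.

**Lemma A.1.** *Give the vertices of a finite graph independent uniform signs $s_i$. On each edge $\{i,k\}$, observe $\mu_{ik}s_is_k$ plus independent standard normal noise. Then $\mathbb E[\mathbb E(s_1s_2\mid\text{observations})^2]$ is at most the probability that vertices 1 and 2 are connected when edges are kept independently with probabilities $\min(1,\mu_{ik}^2)$.*

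*Proof.* Replace the observations, one at a time, by observations that reveal $T=s_is_k$ with probability $\min(1,\mu_{ik}^2)$ and otherwise reveal nothing. We claim that no replacement decreases the quantity to be bounded.

Condition on all the other observations. The conditional mean of $s_1s_2$ given $T$ is affine in $T$. Given $T$, the observation $Y$ on the edge is independent of $s_1s_2$. It therefore suffices to compare $\operatorname{Var}\mathbb E(T\mid Y)$ for the two kinds of observation. For the new kind, it equals $\min(1,\mu_{ik}^2)\operatorname{Var}T$.

For the Gaussian kind, let $\pi=\mathbb P(T=1)\in(0,1)$, and let $\varphi_\pm$ be the $\mathcal N(\pm\mu_{ik},1)$ densities. By the Cauchy–Schwarz inequality,
$$\frac{\operatorname{Var}\mathbb E(T\mid Y)}{\operatorname{Var}T}=\int\frac{\pi(1-\pi)(\varphi_+-\varphi_-)^2}{\pi\varphi_++(1-\pi)\varphi_-}\le\int(\sqrt{\varphi_+}-\sqrt{\varphi_-})^2=2(1-e^{-\mu_{ik}^2/2})\le\mu_{ik}^2 .$$
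The ratio is also at most one, which proves the claim.

After all replacements, the conditional mean of $s_1s_2$ is $\pm1$ if revealed edges connect 1 and 2, and is zero otherwise. ∎

### A.4. Proof of Lemma 3.3

The $u_j$ are orthonormal, and so are the $v_j$. In the basis $v_0,\dots,v_K$, the restriction of $B^TB$ to their span is $R^2\Lambda$, where $\Lambda$ is the Laplacian of the path on $\{0,\dots,K\}$. On the orthogonal complement, $B^TB$ vanishes. This gives the two norm statements.

It also gives $[(I+B^TB)^{-1}]_{12}=sy_0$, where $(y_0,\dots,y_K)$ is the last column of $(I+R^2\Lambda)^{-1}$. The equations for this column are
$$y_{j+1}-y_j=R^{-2}(y_0+\dots+y_j)\quad(0\le j<K),\qquad y_0+\dots+y_K=1 .$$
Hence the $y_j$ are positive and increasing, and $y_{j+1}\le(1+K/R^2)y_j$. This proves (5) with $g=y_0$.

Join each row in $A_j'$ to each column in $A_{j-1}\cup A_j$. On these edges, the entries of $\sqrt\tau\hat B$ are observations as in Lemma A.1. For a column in $A_j$, the squared signal is $\tau R^2/(M'|A_j|)$. All other entries are pure noise.

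A self-avoiding path from column 1 to column 2 first enters $A_1'$. It then makes $k\ge K-1$ double steps from a row to a row through an interior column, and finally takes one edge to column 2. There are $M'$ choices for the first edge and at most $4MM'$ choices for each double step. Put $\gamma_0=4\tau^2R^4/(MM')$. The expected number of paths whose edges are all kept is at most
$$M'\left(\frac{\tau R^2}{M'}\right)^2\sum_{k\ge K-1}\gamma_0^k=\frac{M\gamma_0^K}{4(1-\gamma_0)}.$$
Since $\tau=225KM$ and $M'\ge d/(4K)$, we have $\gamma_0\le\gamma\le1/2$. Lemma A.1 completes the proof. ∎

## Appendix B. Lag Augmentation

**Lemma B.1.** *Let $\nu_i\in\mathbb R^k$, with $k\le d$ and $i\le N\le n$, be martingale differences for a filtration $(\mathcal H_i)$. Suppose that they have conditional covariance matrix $I$ and that $\mathbb E(e^{x^T\nu_i}\mid\mathcal H_{i-1})\le e^{\kappa|x|^2/2}$. Let $z_i\in\mathbb R^d$ be $\mathcal H_{i-1}$-measurable, with $\mathbb E\sum_i|z_i|^2\le n^{C_1}$. For a constant $C$ depending on $\kappa$ and $C_1$, with probability at least $1-Cn^{-2}$,*
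$$\Big\|\sum_i(\nu_i\nu_i^T-I)\Big\|\le C(\sqrt{NL}+L),\tag{11}$$
$$\Big|\sum_i(x^T\nu_i)(y^Tz_i)\Big|\le C\sqrt L\,|x|\Big(|y|^2+\sum_i(y^Tz_i)^2\Big)^{1/2}\quad\text{for all }x,y.\tag{12}$$

*Proof.* For a unit vector $x$, the variables $(x^T\nu_i)^2-1$ are conditionally sub-exponential martingale differences. Bernstein's inequality and a $1/4$-net with at most $9^k$ points give (11).

Put $H=I+\sum_iz_iz_i^T$. By [1, Theorem 1], for a unit vector $x$, with probability at least $1-\delta$,
$$\Big|H^{-1/2}\sum_iz_i(x^T\nu_i)\Big|^2\le\kappa\log\det H+2\kappa\log(1/\delta).$$
By Markov's inequality, $\log\det H\le CL$ with probability at least $1-n^{-2}$. Take $\delta=5^{-k}n^{-2}$ and a $1/2$-net to obtain (12). ∎

### B.1. Proof of Lemma 4.1

By Assumption U, $\mathbb E\sum_t(|X_t|^2+|\Gamma X_t|^2)\le n^C$. Put
$$\omega_t=G_m^{-1/2}w_t,\qquad\zeta_t=\frac{u^T\epsilon_t}{(u^T\Sigma u)^{1/2}},\qquad f=\frac{G_m^{-1/2}v}{|G_m^{-1/2}v|}.$$
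Let $\Omega$, $Z$ and $\zeta$ have rows $\omega_t^T$, $X_{t-1-m}^T$ and $\zeta_t$, for $m<t\le n$. Let $\Pi$ be the orthogonal projection on the column space of $Z$.

We apply Lemma B.1 at most $m+3$ times. All the bounds below then hold together with probability at least $1-C/n$.

*Step 1: a lower bound on $Z^TZ$.* Take $\nu_t=\Sigma^{-1/2}\epsilon_t$ and $z_t=\Gamma X_{t-1}$, for $1\le t<n_m$. By (12) and the inequality $2ab\le a^2+b^2$,
$$2\Big|\sum_t(y^T\epsilon_t)(y^Tz_t)\Big|\le\sum_t(y^Tz_t)^2+CL|y|^2 .$$
Since $X_t=z_t+\epsilon_t$, it follows from (11) that, for small $c_0$,
$$|Zy|^2\ge\sum_t(y^T\epsilon_t)^2-CL|y|^2\ge cn|y|^2.\tag{13}$$

*Step 2: the forecast errors.* Given $\mathcal F_{t-1-m}$, the vector $\omega_t$ is centred with covariance matrix $I$. By iterating M.3, it also satisfies the exponential bound in Lemma B.1.

So along each residue class of $t$ modulo $m$, the lemma applies to $\nu=\omega_t$ and $z=X_{t-1-m}$, with filtration $\mathcal F_{t-1}$. Each class has at most $2n/m$ elements. Summing (11) over the classes gives
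$$\|\Omega^T\Omega/n_m-I\|\le C\sqrt{mL/n}.\tag{14}$$
Now sum (12) over the classes, and use the Cauchy–Schwarz inequality and (13):
$$|y^TZ^T\Omega x|\le C\sqrt{mL}\,|x|\,(m|y|^2+|Zy|^2)^{1/2}\le C\sqrt{mL}\,|x|\,|Zy| .$$
Thus $\|\Pi\Omega\|\le C\sqrt{mL}$.

*Step 3: the regression errors.* Apply Lemma B.1 to $\nu_t=\zeta_t$, first with $z_t=X_{t-1-m}$ and then with $z_t=\omega_t$. With (13) and (14), this gives
$$|\Pi\zeta|\le C\sqrt L,\qquad|\Omega^T\zeta|\le C\sqrt{nL},\qquad\big||\zeta|^2/n_m-1\big|\le C\sqrt{L/n}.$$

*Step 4: the expansion.* By (7),
$$\tilde S:=\frac{G_m^{-1/2}SG_m^{-1/2}}{n_m}=\frac{\Omega^T(I-\Pi)\Omega}{n_m}.$$
Step 2 gives $\|\tilde S-I\|\le C\sqrt{mL/n}\le1/2$. By the Frisch–Waugh formula,
$$\frac{u^T(\hat\Gamma_m-\Gamma)v}{\sigma_m}=\frac{\zeta^T(I-\Pi)\Omega\tilde S^{-1}f}{\sqrt{n_m}},\qquad\text{whereas}\qquad\xi=\frac{\zeta^T\Omega f}{\sqrt{n_m}}.$$
The difference is at most
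$$Cn^{-1/2}\big(|\Omega^T\zeta|\,\|\tilde S-I\|+|\Pi\zeta|\,\|\Pi\Omega\|\big)\le CL\sqrt{m/n},$$
which is (8).

Finally, $n_mu^T\hat\Sigma u/(u^T\Sigma u)$ equals $|\zeta|^2$ minus
$$|\Pi\zeta|^2+n_m^{-1}\big|\tilde S^{-1/2}\Omega^T(I-\Pi)\zeta\big|^2\le C(L+mL^2/n)\le CL .$$
This proves (9). ∎

### B.2. Proof of Theorem 4.1

It suffices to consider an arbitrary sequence of laws and matrices $U,V$. The statistic is unchanged when $U$ and $V$ are multiplied on the right by invertible matrices. We may therefore assume that $U^T\Sigma U=I$ and $V^TG_m^{-1}V=I$.

By Lemma 4.1 and polarization, $U^T\hat\Sigma U\to_pI$, $n_mV^TS^{-1}V\to_pI$, and
$$\sqrt{n_m}\,U^T(\hat\Gamma_m-\Gamma)V=n_m^{-1/2}\sum_t(U^T\epsilon_t)(V^TG_m^{-1/2}\omega_t)^T+o_p(1).$$
The summands are martingale differences with uniformly bounded fourth moments, so Lindeberg's condition holds. By M.2 and (14), the conditional covariance matrix of the vectorized and normalized sum tends to the identity in probability.

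The martingale central limit theorem [10, Corollary 3.1] and the Cramér–Wold device give a standard normal limit. Hence $\mathcal W$ converges in distribution to $\chi^2_{q_1q_2}$. The convergence is uniform in $x$ because the limit is continuous. ∎

### B.3. Proof of Lemma 4.2

For (a), let $V$ be an orthonormal basis of the subspace, and write $\Gamma V=VH$. The singular values of $H$ are at least $1-\lambda$. Hence
$$G_m\succeq\kappa^{-1}\sum_{j<m}VH^j(H^j)^TV^T\succeq\kappa^{-1}\sum_{j<m}(1-\lambda)^{2j}\,VV^T\succeq\frac{c}{\lambda+1/m}\,\frac{vv^T}{|v|^2}.$$
This implies $v^TG_m^{-1}v\le C(\lambda+1/m)|v|^2$. Part (b) follows from $G_m\to P$.

For (c), allow constants to depend on $d$. Put $k=\lfloor m/d\rfloor$ and $A=\Gamma^k$. Interpolate $z^j$ at the eigenvalues of $A$ in Newton's form. These eigenvalues lie in the closed unit disc, so the divided difference of order $i$ has modulus at most $\binom ji$. By the Cayley–Hamilton theorem,
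$$A^j=\sum_{i<d}c_{ji}A^i,\qquad|c_{ji}|\le C(1+j)^{d-1}.$$
The Cauchy–Schwarz inequality now gives $A^jG_k(A^j)^T\preceq C(1+j)^{2d-2}G_{dk}$. Summing over $0\le j\le n/k$ yields $G_n\preceq C(n/m)^{2d-1}G_m$.

Put $x=G_n^{-1}v$. Then
$$v^T\Big(\sum_tX_{t-1}X_{t-1}^T\Big)^{-1}v\ge\frac{(v^TG_n^{-1}v)^2}{\sum_t(x^TX_{t-1})^2},$$
and the denominator has mean at most $nv^TG_n^{-1}v$. Markov's inequality completes the proof. ∎

## Appendix C. Stationary Processes

*Proof of Theorem 3.3.* By Lemma 3.1, the laws used for Theorem 3.2(a) satisfy $P\preceq243K^4h^{-1}\Sigma\preceq C(n/d)(\log d)^{10}\Sigma$. This proves (b).

For (a), we correct an estimate repeatedly on fresh data, in the spirit of higher-order bias corrections for independent observations [23]. Assume that $n\delta\ge C_*d\log^3n$, where $C_*$ is large.

*The estimator.* Put $J=\lceil\log n\rceil$. Choose successive blocks of times $I_0,\dots,I_J$ of lengths
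$$N_k=\left\lfloor\frac{n}{8(J+1-k)^2}\right\rfloor,$$
each preceded by a gap of its own length. They fit into the sample, and $N_k\delta\ge cC_*d\log n$. Let $S_k=N_k^{-1}\sum_{t\in I_k}X_{t-1}X_{t-1}^T$. Estimate $\theta=\Gamma^Te_1$ by $\hat\theta_J$, where $\hat\theta_0=0$ and
$$\hat\theta_k=\hat\theta_{k-1}+S_0^{-1}N_k^{-1}\sum_{t\in I_k}X_{t-1}\big(X_{t,1}-\hat\theta_{k-1}^TX_{t-1}\big).$$

*Independence of the blocks.* The process $\bar X_t=P^{-1/2}X_t$ has covariance matrix $I$. Its autoregressive matrix $A$ satisfies $AA^T=I-P^{-1/2}\Sigma P^{-1/2}\preceq(1-\delta)I$.

By the Markov property, the Kullback–Leibler divergence of the joint law of the blocks from the product of their laws is
$$-\frac12\sum_{k=1}^J\log\det\big(I-A^{N_k}(A^{N_k})^T\big)\le d\sum_{k=1}^J(1-\delta)^{N_k}\le\frac1n .$$
At a cost of $n^{-1/2}$ in probability, we may therefore treat the blocks as independent.

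*The first block.* Let $\bar S_k=P^{-1/2}S_kP^{-1/2}$. For a unit vector $x$, the Gaussian vector $(x^T\bar X_{t-1})_{t\in I_0}$ has a covariance matrix with trace $N_0$ and norm at most $4/\delta$. The Hanson–Wright inequality and a net [25, Theorem 6.2.1 and Section 4.4] give
$$\mathbb P(\|\bar S_0-I\|>1/10)\le2\cdot9^de^{-cN_0\delta}\le1/n .$$
Condition on a first block with $\|\bar S_0-I\|\le1/10$. Then $Q=I-\bar S_0^{-1}$ has norm at most $1/9$.

*The recursion.* The errors $\Delta_k=P^{1/2}(\hat\theta_k-\theta)$ satisfy
$$\Delta_k=Q\Delta_{k-1}+\bar S_0^{-1}\psi_k,\qquad\psi_k=N_k^{-1}\sum_{t\in I_k}\bar X_{t-1}\epsilon_{t,1}-(\bar S_k-I)\Delta_{k-1}.$$
By Isserlis' formula, $\operatorname{Var}(x^T\bar S_ky)\le4|x|^2|y|^2/(N_k\delta)$. So, given the earlier blocks, $\psi_k$ is centred, and its covariance matrix is at most
$$CN_k^{-1}(1+|\Delta_{k-1}|^2/\delta)\,I .$$
Put $E_k=\mathbb E|\Delta_k|^2$. Then $E_0\le P_{11}\le\kappa/\delta$. For large $C_*$,
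$$E_k\le\frac{E_{k-1}}{81}+\frac{Cd}{N_k}\Big(1+\frac{E_{k-1}}\delta\Big)\le\frac{E_{k-1}}{16}+\frac\delta2 .$$
Since $\delta\ge1/n$, it follows that $E_k/\delta\le1+\kappa n^216^{-k}$.

The estimation error for $\Gamma_{12}$ is $v^T\Delta_J$, where $v=P^{-1/2}e_2$ and $|v|^2\le\kappa$. Unrolling the recursion and using the orthogonality of the $\psi_k$, we obtain
$$\mathbb E(v^T\Delta_J)^2\le\kappa81^{-J}E_0+\frac Cn\sum_{k=1}^J81^{-(J-k)}(J+1-k)^2\big(1+n^216^{-k}\big)\le\frac Cn,$$
because $16^{-J}\le n^{-2}$. A large $C_*$ forces $n$ to be large, so the exceptional probabilities sum to at most $\alpha/2$. Chebyshev's inequality proves (a). ∎
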